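# Only finitely many products of two chains are Schur positive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Qiu, Yang and Zhang showed that the lattice $\mathbf m\times\mathbf n$ is not Schur positive for $n+5\le m\le 3n-2$, and Wang and Zhang settled the cases $n=2,3$. We prove that only finitely many lattices $\mathbf m\times\mathbf n$ with $m\ge n\ge2$ are Schur positive. In particular, Schur positivity fails for $m\ge\max\{n+4,9\}$ and for $m=n\ge13$. The latter result disproves the conjecture that all powers of a chain are Schur positive. We also show that $\mathbf m\times Q$ is not Schur positive when $Q$ is a finite lattice whose longest chain has $n\ge2$ elements and $m\ge\max\{n+5,8\}$.

**AMS Classification 2020:** 05E05, 06A07

## 1. Introduction

The purpose of this paper is to decide the Schur positivity of products of two chains, up to finitely many cases.

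We begin with some background. A *coloring* of a finite poset $P$ is a map $\kappa:P\to\{1,2,\dots\}$ whose fibers are chains. The sum
$$X_P=\sum_\kappa\prod_{v\in P}x_{\kappa(v)}$$
is Stanley's chromatic symmetric function [5] of the incomparability graph of $P$. The poset is *Schur positive* if $X_P$ is a nonnegative combination of Schur functions. In connection with a problem of Griggs [2] on chain partitions, Stanley [6] asked whether all distributive lattices are Schur positive.

Li, Qiu, Yang and Zhang [3] gave a negative answer. Write $\mathbf n$ for the chain with $n$ elements. By a theorem of Lonc and Elzobi [4], the types of chain partitions of $\mathbf m\times\mathbf n$ are closed downward in dominance order, as Schur positivity would require. Nevertheless, [3, Theorem 4.1] shows that $\mathbf m\times\mathbf n$ is not Schur positive for $n+5\le m\le3n-2$. The same paper contains two conjectures about the other cases.

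**Conjecture 1.1** ([3, Conjecture 5.1]). The lattice $\mathbf m\times\mathbf n$ is not Schur positive if $n=2$ and $m\ge8$, or if $n\ge3$ and $m\ge n+5$.

**Conjecture 1.2** ([3, Conjecture 5.2]). Every power $\mathbf n^r$ of a chain is Schur positive.

The first condition of Conjecture 1.1 is printed in [3] as "$n\ge2$, $m\ge8$". As observed in [9], that literal version conflicts with Conjecture 1.2.

Wang and Zhang [9] proved that $\mathbf m\times\mathbf2$ is Schur positive exactly for $m\le7$, and $\mathbf m\times\mathbf3$ exactly for $m\le6$. For $n\ge4$ they list the ranges $m\ge3n-1$ and $n\le m\le n+4$ as open. We settle the whole first range and all but finitely many cases of the second.

**Theorem 1.3.** *Let $m\ge n\ge2$. Then $\mathbf m\times\mathbf n$ is not Schur positive in each of the following cases:*

1. *$m\ge n+5$ and $m\ge8$;*
2. *$m=n+4$ and $n\ge5$;*
3. *$m=n\ge13$;*
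4. *$m-n\in\{1,2,3\}$ and $n\ge10^{29}$.*

*Consequently, only finitely many products of two nontrivial chains are Schur positive.*

Thus Conjecture 1.1 is true, its literal version has at most finitely many exceptions, and Conjecture 1.2 is false. The constant in case 4 comes from a crude error estimate, and we do not determine the finite list of Schur positive products.

Section 2 collects two lemmas on Schur coefficients. In Section 3 we prove case 1, with an arbitrary finite lattice in place of $\mathbf n$. In Section 4 we express certain Schur coefficients as sums over plane partitions and deduce the other three cases. Section 5 lists the remaining questions.

## 2. Preliminaries

We follow [7] for symmetric functions. We write $[\mathcal S]$ for $1$ or $0$ according as the statement $\mathcal S$ is true or false. A binomial coefficient $\binom pq$ is zero when $p<q$.

### 2.1. Schur coefficients

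The scalar product $\langle X_P,h_\alpha\rangle$ counts ordered partitions of $P$ into chains of sizes $\alpha_1,\alpha_2,\dots$. Hence Schur coefficients can be computed from the Jacobi–Trudi identity $s_\mu=\det(h_{\mu_i-i+k})$. This is equivalent to the rim hook formulas of Eğecioğlu and Remmel [1] and of Wang and Wang [8].

For a partition $\mu$ with $\ell$ parts, define a linear functional $\omega_\mu$ on polynomials in $\ell$ variables as follows. The value $\omega_\mu(x^\alpha)$ is the coefficient of $h_\alpha$ in $s_\mu$, multiplied by the number of permutations in $\mathfrak S_\ell$ that fix the vector $\alpha$.

**Lemma 2.1.** *Let $\{v_1,\dots,v_{\ell-1}\}$ be an antichain of $P$. Let $f$ be the sum of the monomials of all colorings $\kappa:P\to\{1,\dots,\ell\}$ with $\kappa(v_i)=i$ for every $i$. Then $\langle X_P,s_\mu\rangle=\omega_\mu(f)$.*

*Proof.* The group $\mathfrak S_\ell$ acts freely on the colorings with $\ell$ colors, and each orbit contains exactly one coloring counted by $f$. If this coloring has monomial $x^\alpha$, then its orbit contributes the order of the stabilizer of $\alpha$ to $\langle X_P,h_\alpha\rangle$. ∎

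### 2.2. Deleting chains

Let $\chi_P(k)$ be the number of colorings of $P$ with colors in $\{1,\dots,k\}$.

**Lemma 2.2.** *If $P$ is Schur positive, then for all $k$ and $d$ so is*
$$\sum_{S\subseteq P,\ |S|=d}\chi_{P\setminus S}(k)\,X_S .$$

*Proof.* For two sets of variables we have
$$X_P(\mathbf x,\mathbf y)=\sum_SX_{P\setminus S}(\mathbf x)X_S(\mathbf y),\qquad s_\lambda(\mathbf x,\mathbf y)=\sum_\mu s_{\lambda/\mu}(\mathbf x)s_\mu(\mathbf y).$$
Put $\mathbf x=(1^k)$ and take the part of degree $d$ in $\mathbf y$. ∎

## 3. A long chain times a lattice is not Schur positive

In this section we prove the following theorem. Taking $Q=\mathbf n$ gives case 1 of Theorem 1.3.

**Theorem 3.1.** *Let $Q$ be a finite poset with a least element $\hat0$ and a greatest element $\hat1$, whose longest chain has $n\ge2$ elements. If $m\ge\max\{n+5,8\}$, then $\mathbf m\times Q$ is not Schur positive.*

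The idea is to reduce the problem to the symmetric function
$$G_{n,d}=\sum_{\gamma_1+\dots+\gamma_n=d}X_{D_\gamma},$$
where $D_\gamma$ is the disjoint union of chains of sizes $\gamma_1,\dots,\gamma_n\ge0$. Its monomial coefficients appear in [3, Proposition 4.3]. The new observation is that its Schur positivity passes from $d$ to $d-1$.

**Lemma 3.2.** *The function $G_{n,d}$ is not Schur positive if $n\ge3$ and $d\ge6$, or if $n=2$ and $d\ge7$.*

*Proof.* Let $\alpha\vdash d$ have $\ell$ parts. By recording the component that contains each chain, we obtain
$$\langle G_{n,d},h_\alpha\rangle=\sum_{f:\{1,\dots,\ell\}\to\{1,\dots,n\}}\frac{\gamma_1(f)!\cdots\gamma_n(f)!}{\alpha_1!\cdots\alpha_\ell!},\qquad \gamma_c(f)=\sum_{f(i)=c}\alpha_i. \tag{3.1}$$
Appending a part $1$ to $\alpha$ multiplies each summand by $\sum_c(\gamma_c(f)+1)=n+d$. Therefore
$$\langle G_{n,d+1},h_1s_\mu\rangle=(n+d)\langle G_{n,d},s_\mu\rangle. \tag{3.2}$$
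Since $h_1s_\mu$ is Schur positive, it suffices to treat the smallest $d$ in each case. We have
$$s_{222}=h_{222}-2h_{321}+h_{411}+h_{33}-h_{42},$$
$$s_{322}=h_{322}-h_{331}-h_{421}+h_{511}+h_{43}-h_{52}.$$
Group the maps $f$ in (3.1) by the size of their image. The maps with three values cancel, and we get
$$\langle G_{n,6},s_{222}\rangle=(90-120+30+20-15)n+(18-34+12)n(n-1)=n(9-4n),$$
$$\langle G_{n,7},s_{322}\rangle=21n+(26-28-23+14)n(n-1)=n(32-11n).$$
The first value agrees with the case $k=5$ in [3], and it is negative for $n\ge3$. For $n=2$, the identity $s_{2221}=h_1s_{222}-s_{322}$ and (3.2) give $\langle G_{2,7},s_{2221}\rangle=8\cdot2-20=-4$. ∎

*Proof of Theorem 3.1.* Put $P=\mathbf m\times Q$, $d=m-n+1$ and $k=|Q|-1$. Let $\operatorname{ht}(q)$ be the largest size of a chain of $Q$ with top element $q$. The function $\rho(i,q)=i+\operatorname{ht}(q)-n$ is strictly increasing on $P$, so its level sets $A_t$ are antichains.

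Projection to $Q$ identifies $A_t$ with $Q$ for $1\le t\le d$. It identifies $A_0$ with $Q\setminus\{\hat1\}$, and $A_{d+1}$ with $Q\setminus\{\hat0\}$. An element $q\in A_t$ lies below $q'\in A_{t+1}$ exactly when $q'=q$, or when $q'>q$ and $\operatorname{ht}(q')=\operatorname{ht}(q)+1$.

Suppose that $|S|=d$ and that $P\setminus S$ is colored with $k$ colors. Then $S$ consists of one element $q_t$ from each of $A_1,\dots,A_d$. Set $q_0=\hat1$ and $q_{d+1}=\hat0$. Every color occurs exactly once in $A_t\setminus S$ for $0\le t\le d+1$. Following the colors gives bijections
$$\varphi_t:Q\setminus\{q_t\}\to Q\setminus\{q_{t+1}\}\qquad(0\le t\le d)$$
with $\varphi_t(q)\ge q$.

Such a bijection has no nontrivial cycle. It therefore fixes everything outside a single path from $q_{t+1}$ to $q_t$, along which the height rises by one at each step. Together these paths form an $n$-element chain of $Q$ containing $q_1\ge\dots\ge q_d$. Conversely, an $n$-element chain and a weakly decreasing sequence $q_1,\dots,q_d$ in it determine $S$ and all the $\varphi_t$.

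The number of colorings with these data is $k!\,K^-K^+$. Here $K^-$ counts the extensions of a bijective coloring of $A_0$ to $\{\rho\le0\}$, and $K^+$ counts the extensions of one of $A_{d+1}$ to $\{\rho\ge d+1\}$. Neither number depends on the data. Both are positive, since we may color by the coordinate in $Q$.

Finally, the elements of $S$ in $A_t$ and $A_{t'}$ are comparable exactly when $q_t=q_{t'}$. Hence the sum in Lemma 2.2 is a positive multiple of $G_{n,d}$, and Lemma 3.2 completes the proof. ∎

**Corollary 3.3.** *Let $r\ge3$ and $n_1,\dots,n_r\ge2$. If $n_1\ge n_2+\dots+n_r-r+7$, then $\mathbf{n_1}\times\dots\times\mathbf{n_r}$ is not Schur positive.*

For example, $\mathbf m\times\mathbf2\times\mathbf2$ is not Schur positive for any $m\ge8$. This was checked for $8\le m\le23$ in [3].

## 4. Products of two chains of nearly equal sizes

Let $m\ge n>j\ge1$, and put
$$a=m-j,\qquad b=n-j,\qquad \delta_i=m+n+1-2i.$$
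For $\mu\vdash ab$ with $\mu_1\le\delta_j$, let $c_{m,n}(\mu)$ be the coefficient of $s_{(\delta_1,\dots,\delta_j,\mu)}$ in $X_{\mathbf m\times\mathbf n}$. Cases 2–4 of Theorem 1.3 follow from the next result.

**Theorem 4.1.**

1. *For $j=n-3$, we have $c_{n,n}(3,2,2,2)=\frac43\,n!\,(12-n)$.*
2. *For $j=n-2$, we have $c_{n+4,n}(4,4,4)=-(n-2)!\,(5n^2-29n+30)$.*
3. *For $n\ge10^{29}$, the coefficients $c_{n+1,n}(4,2^4)$ and $c_{n+2,n}(5,2^5)$, with $j=n-3$, are negative. So is $c_{n+3,n}(3,3,3,1)$, with $j=n-2$.*

The proof in [3] removes $j=n-1$ long chains from the lattice. We remove fewer chains, and describe the remaining elements by a plane partition of fixed shape.

### 4.1. Removing the longest chains

Let $R$ be the rectangle of cells $(r,s)$ with $1\le r\le b$ and $1\le s\le a$. The *content* of $(r,s)$ is $s-r$. Let $\Pi_j$ be the set of maps $\pi:R\to\{0,\dots,j\}$ that weakly increase in both coordinates.

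Number the coordinates of $\mathbf m\times\mathbf n$ from $0$. For $\pi\in\Pi_j$, let $P_\pi$ be the subposet formed by the points
$$\bigl(s-1+\pi(r,s),\ n-r-\pi(r,s)\bigr),\qquad (r,s)\in R. \tag{4.1}$$
These points are distinct, and we identify them with the cells. A cell of content $c$ has rank $n-1+c$. We have $(r,s)<(r',s')$ in $P_\pi$ exactly when the second cell has larger content and
$$s-s'\le\pi(r',s')-\pi(r,s)\le r-r'. \tag{4.2}$$
In particular, two cells in one row or one column are comparable exactly when their values agree. Set
$$F_{a,b,j}=\sum_{\pi\in\Pi_j}X_{P_\pi}.$$

**Proposition 4.2.** *We have $c_{m,n}(\mu)=j!\,\langle F_{a,b,j},s_\mu\rangle$.*

The proof combines the argument of [3, Lemma 4.2 and Proposition 4.3] with the classical correspondence between nonintersecting paths and plane partitions.

*Proof.* Exactly $\delta_i$ ranks have at least $i$ elements. Hence $i$ chains cover at most $\delta_1+\dots+\delta_i$ elements. In the Jacobi–Trudi expansion, only permutations fixing $1,\dots,j$ can therefore contribute, and
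$$c_{m,n}(\mu)=\langle X_{\mathbf m\times\mathbf n},h_{\delta_1}\cdots h_{\delta_j}s_\mu\rangle=\sum_{(C_1,\dots,C_j)}\langle X_S,s_\mu\rangle .$$
Here the $C_i$ are disjoint chains with $|C_i|=\delta_i$, and $S$ is the complement of their union.

Equality in the covering bound forces $C_i$ to meet precisely the ranks with at least $i$ elements. Between ranks $j-1$ and $m+n-1-j$, the chains thus form $j$ disjoint paths in the Hasse diagram.

Each of the $j!$ labelings of such a family of paths extends uniquely to a tuple $(C_1,\dots,C_j)$. Indeed, consecutive ranks of sizes $i$ and $i+1$ form a path with $2i+1$ vertices. This path has a unique perfect matching once the end of $C_{i+1}$ is deleted from the larger rank.

It remains to identify the complements $S$. The set $S$ has as many elements of rank $n-1+c$ as $R$ has cells of content $c$. Match these in order of increasing first coordinate, and define $\pi$ by (4.1).

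For $-b\le c<a$, the cells of contents $c$ and $c+1$ form a zigzag $u_1,\dots,u_p$ of adjacent cells, ordered by $r+s$. The corresponding two ranks form a path with $p+2j$ vertices, on which the point assigned to $u_i$ has position $i+2\pi(u_i)$. Deleting $S$ from this path leaves a perfect matching exactly when all remaining segments have even order. This holds exactly when
$$0\le\pi(u_1)\le\dots\le\pi(u_p)\le j,$$
and the matching is then unique. So the families of paths correspond bijectively to the maps $\pi\in\Pi_j$, with $S=P_\pi$. ∎

### 4.2. Squares

*Proof of Theorem 4.1(1).* Here $a=b=3$. We apply Lemma 2.1, giving the diagonal cells $(1,1),(2,2),(3,3)$ the colors $x,y,z$. Call the fourth color $o$.

Every coloring has at least three nonempty classes, each of size at most five. On the corresponding monomials, the nonzero values of $\omega=\omega_{3222}$ are as follows.

| exponents | 3222 | 3321 | 4221 | 4311 | 5211 | 3330 | 4410 | 5220 | 5310 |
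|---|---|---|---|---|---|---|---|---|---|
| $\omega$ | 6 | −4 | −2 | 4 | 2 | 6 | −2 | −2 | −1 |

Fix the diagonal values and translate them to $-g,0,g'$. We first sum over the values and colors of the upper cells $(1,2),(2,3),(1,3)$. By (4.2), each of these is comparable with the diagonal or upper cells that share its row or column and have the same value. The only other relation among these six cells is $(2,2)<(1,3)$, which holds when $|\pi(1,3)|\le1$.

Put
$$A=y^2+z^2+3yz+oy+oz,\qquad B=xy+xz,$$
and let $A',B'$ be obtained by exchanging $x$ and $z$. We distinguish four cases according to the lowest upper cell of color $o$.

- If there is no such cell, the sum is $E=(x+y+z)(xy+xz+yz)$.
- If it is $(1,2)$, with value $u\in[-g,0]$, the sum is $oL_u$, where $L_u=A-[u=0]yz+[u=-g]B$.
- If it is $(2,3)$, with value $u\in[0,g']$, the sum is $oL'_u$, where $L'_u=A'-[u=0]xy+[u=g']B'$.
- If it is $(1,3)$, with value $t\in[-g,g']$, the sum is $oM_t$. Here $M_t=B$ for $t<0$, $M_0=xy+xz+yz$, and $M_t=B'$ for $t>0$.

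For instance, in the second case the cells $(2,3),(1,3)$ receive the colors $y,z$ in $[g'=0]$ ways. They receive the colors $z,y$ in $3-[u=0]-[g'=0]$ ways.

Transposition reverses the order (4.2), so the three lower cells give the same sums. The classes of $x,y,z$ pass through the diagonal. Thus the only condition linking the two halves is that their innermost cells of color $o$ be comparable.

By (4.2), the total is $xyz$ times the sum of the six expressions in the table below. The table gives $\omega(xyz\cdot\text{expression})$ as a linear combination of $1$, $g+g'$ and
$$\varepsilon=[g=0]+[g'=0],\qquad\eta=[g=1]+[g'=1],\qquad\theta=[g=g'=0].$$

| expression | $1$ | $g+g'$ | $\varepsilon$ | $\eta$ | $\theta$ |
|---|---|---|---|---|---|
| $E^2$ | 60 | 0 | 0 | 0 | 0 |
| $2oE\,(\sum L_u+\sum L'_u+\sum M_t)$ | −224 | −96 | 0 | 0 | 0 |
| $o^2\sum_{\lvert u-v\rvert\le1}L_uL_v+o^2\sum_{\lvert u-v\rvert\le1}L'_uL'_v$ | 360 | −324 | −168 | −24 | 0 |
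| $2o^2L_0L'_0$ | 40 | 0 | −4 | 0 | 28 |
| $2o^2\sum_{-1\le u-t\le2}L_uM_t+2o^2\sum_{-2\le u-t\le1}L'_uM_t$ | −296 | 384 | 240 | 48 | −56 |
| $o^2\sum_{\lvert t-t'\rvert\le2}M_tM_{t'}$ | 132 | 20 | −68 | −24 | 28 |

The second row follows from $\omega(xyzoEA)=\omega(xyzoE\cdot xy)=-16$. For the last four rows, write $(f_1,f_2)=\omega(xyzo^2f_1f_2)$. They follow by bilinearity and symmetry in $x,y,z$ from
$$(A,A)=-108,\qquad(A,A')=62,\qquad(A,yz)=-24,$$
$$(A,xy)=24,\qquad(xy,xy)=-4,\qquad(xy,xz)=6.$$

The six rows add up to $72-16(g+g')$. There are $\binom{j+3}3$ choices of diagonal values, and the average of $g+g'$ over them is $j/2$. Hence
$$\langle F_{3,3,j},s_{3222}\rangle=\binom{j+3}3(72-8j).$$
Now apply Proposition 4.2 with $j=n-3$. ∎

### 4.3. The case $m=n+4$

The shape $(4,4,4)$ and the encoding below are suggested by the treatment of $\mathbf m\times\mathbf2$ in [9, Section 3].

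*Proof of Theorem 4.1(2).* Here $a=6$ and $b=2$. Write $U_i=(1,i)$ and $V_i=(2,i)$. The only relations between the two rows are
$$V_i<U_{i'}\quad\text{when } i\le i'\text{ and } -1\le\pi(V_i)-\pi(U_{i'})\le i'-i .$$
We apply Lemma 2.1, giving $U_1$ the color $x$ and $V_6$ the color $y$. Call the third color $z$, and put $\sigma=x+y+z$. The functional $\omega=\omega_{444}$ takes the values $6,-2,2,2,-1$ on the exponents $444,543,552,633,642$, respectively, and vanishes elsewhere.

Fix $\pi(U_1)$ and $\pi(V_6)$, and translate them to $0$ and $g$. For $1\le t\le5$, the pair $(U_t,V_{t+1})$ has colors $(x,y)$, $(x,z)$ or $(z,y)$. Record these by the letters $\mathsf O$, $\mathsf V$, $\mathsf U$. In the resulting word every $\mathsf V$ precedes every $\mathsf U$. Also, the first letter is not $\mathsf U$ and the last is not $\mathsf V$.

Suppose that there are $u$ letters $\mathsf U$ and $v$ letters $\mathsf V$. The $z$-cells recorded by $\mathsf U$ have a common value $p$, and $p>0$ is possible only if these letters form a suffix. The $z$-cells recorded by $\mathsf V$ have a common value $q$, and $q<g$ is possible only if these letters form a prefix.

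The remaining cells $V_1$ and $U_6$ contribute a quadratic factor $f$. We need the following values of $\omega(x^{5-u}y^{5-v}z^{u+v}f)$.

| $(v,u)$ | 1,1 | 1,2 | 2,1 | 1,3 | 2,2 | 3,1 | 1,4 | 2,3 | 3,2 | 4,1 |
|---|---|---|---|---|---|---|---|---|---|---|
| $\sigma^2$ | 0 | 2 | 2 | 0 | 2 | 0 | 0 | −2 | −2 | 0 |
| $\sigma(y+z)$ | 1 | 0 | 4 | −2 | 0 | 1 | 1 | 0 | −1 | −2 |
| $(x+z)(y+z)$ | 4 | 0 | 0 | −3 | 4 | −3 | 1 | −1 | −1 | 1 |

| $(v,u)$ | 0,1 | 0,2 | 0,3 | 0,4 |
|---|---|---|---|---|
| $\sigma^2$ | 0 | −2 | −2 | 0 |
| $z\sigma$ | −1 | −2 | −1 | 2 |
| $(x+y)(y+z)$ | 1 | −1 | −1 | 1 |
| $z(y+z)$ | −3 | 0 | 1 | 0 |

When $u\ge1$, let $k$ be the number of consecutive letters $\mathsf O$ immediately before the first $\mathsf U$. If also $v\ge1$, then we must have $-1\le q-p\le k$, with $q=p$ when $k=0$.

Put $T_i=\binom{i+1}2$. There are six cases. Cases (b), (d) and (e) have mirror images under the half-turn of $R$, so their contributions are doubled.

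**(a)** Suppose $u,v\ge1$, $p=0$ and $q=g$. There are $\binom{5-g}{u+v}$ words, and $f=\sigma^2$. The contribution is
$$4\tbinom{5-g}3+2\tbinom{5-g}4-4\tbinom{5-g}5.$$

**(b)** Suppose $u,v\ge1$, $p=g-i>0$ and $q=g$. There are $\binom{5-u-i}v$ words, and $f=\sigma(y+z)$. Summing over $0\le i<g$, the contribution is twice the sum of the first $g$ terms of $26,14,6,1,0,0,\dots$.

**(c)** Suppose $u,v\ge1$, $p>0$ and $q<g$. There is one word, with $k=5-u-v$, and $f=(x+z)(y+z)$. For $k\ge1$ there are $T_g-T_{g-k-2}$ pairs $(p,q)$. The terms with $k=0$ cancel. The contribution is
$$2T_g+2T_{g-3}-4T_{g-5}.$$

**(d)** Suppose $v=0$, $u\ge1$ and $p=0$. Then $f=\sigma^2+\min(g,k)\,z\sigma$. For $i\ge1$ there are $\binom{5-i}u$ words with $k\ge i$. The contribution is $-40$ minus twice the sum of the first $g$ terms of $18,10,4,1,0,0,\dots$.

**(e)** Suppose $v=0$, $u\ge1$ and $p>0$. There is one word, with $k=5-u$. The sum of $f$ over $p$ is
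$$g(x+y)(y+z)+(g+T_g-T_{g-k-1})\,z(y+z).$$
The contribution is $-4g-4T_g-2T_{g-3}+6T_{g-5}$.

**(f)** Suppose $u=v=0$. Only the colorings in which both $V_1$ and $U_6$ have color $z$ contribute. The contribution is $2(g+T_{g+1}-T_{g-5})$.

Cases (c), (e) and (f) add up to $2$. The total is therefore $8$ for $g=0$, $-4$ for $g=1$, and $-10$ for $g\ge2$. Each $g$ arises from $j+1-g$ choices of the two fixed values, so
$$\langle F_{6,2,j},s_{444}\rangle=8(j+1)-4j-10\binom j2=8+9j-5j^2 .$$
Apply Proposition 4.2 with $j=n-2$. ∎

### 4.4. The cases $m-n=1,2,3$

In these cases we determine the leading term as $j\to\infty$.

Define the weight of a skew shape $\lambda/\nu$ as follows. Put $w(\lambda/\nu)=0$ if $\nu\not\subseteq\lambda$ or if the shape contains a $2\times2$ square. Otherwise its cells have distinct contents $c_1<\dots<c_k$, and we put
$$w(\lambda/\nu)=\prod_{i:\ c_{i+1}-c_i\ge2}(c_{i+1}-c_i+1).$$

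For a partition $\alpha$ with $\ell$ parts, let $W_\alpha(\lambda)$ be the sum of $\prod_iw(\lambda^i/\lambda^{i-1})$ over all sequences $\emptyset=\lambda^0\subset\dots\subset\lambda^\ell=\lambda$ whose step sizes are a rearrangement of $\alpha$. Let $N_\alpha$ be the number of distinct rearrangements of $\alpha$.

**Proposition 4.3.** *Let $b\le a\le5$ and $b\le3$, and let $\mu\vdash ab$ have $\ell\le6$ parts. Write $s_\mu=\sum_\alpha J_\alpha h_\alpha$ and put*
$$\Lambda(\mu)=\sum_{\ell(\alpha)=\ell}\frac{J_\alpha W_\alpha(R)}{N_\alpha}.$$
*Then*
$$\bigl|\langle F_{a,b,j},s_\mu\rangle-\Lambda(\mu)(j+1)^\ell\bigr|\le720\cdot10^{25}(j+1)^{\ell-1}.$$

*Proof.* Let $\alpha$ have $\ell$ parts. A *pattern* consists of the following data.

- An ordered partition of $R$ into sets $C_i$ of sizes $\alpha_i$, each having distinct contents.
- For any two cells that are consecutive by content in some $C_i$, a difference of values allowed by (4.2).

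A content gap $c$ allows $c+1\le2^c$ differences, and the gaps within one set add up to at most $6$. So there are at most $K=6^{15}2^{36}$ patterns.

A pattern and a vector $t\in\{0,\dots,j\}^\ell$ determine a map $\pi:R\to\mathbb Z$, where $t_i$ is the value on the first cell of $C_i$. The number $\langle F_{a,b,j},h_\alpha\rangle$ counts the pairs for which $\pi\in\Pi_j$. By (4.2), all values on $C_i$ are within $4$ of $t_i$.

Call $t$ *generic* if its entries lie in $[4,j-4]$ and differ pairwise by more than $8$. The number of nongeneric vectors is at most
$$\Bigl(8\ell+17\tbinom\ell2\Bigr)(j+1)^{\ell-1}\le303(j+1)^{\ell-1}.$$

Let $t$ be generic, and list the sets $C_i$ in order of increasing $t_i$. Then $\pi\in\Pi_j$ exactly when their successive unions are Young diagrams and $\pi$ weakly increases on each $C_i$. In that case $C_i$ is a skew shape with no $2\times2$ square, and its adjacent cells are precisely those with consecutive contents. For such a pair, monotonicity and (4.2) force the difference to be $0$. The other differences are not further restricted. Thus there are $w(C_i)$ choices on $C_i$.

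The set of generic vectors is invariant under permutations of coordinates. Averaging over the orders of the entries gives
$$\Bigl|\langle F_{a,b,j},h_\alpha\rangle-\frac{W_\alpha(R)}{N_\alpha}(j+1)^\ell\Bigr|\le303K(j+1)^{\ell-1}<10^{25}(j+1)^{\ell-1}.$$
If $\alpha$ has fewer than $\ell$ parts, the same encoding gives $\langle F_{a,b,j},h_\alpha\rangle\le K(j+1)^{\ell-1}$. Finally, the Jacobi–Trudi determinant has at most $720$ terms. ∎

*Proof of Theorem 4.1(3).* We evaluate $\Lambda(\mu)$ for the three shapes. Removing the last step of a sequence gives
$$W_\alpha(\lambda)=\sum_k\sum_\nu W_{\alpha\setminus k}(\nu)\,w(\lambda/\nu),$$
where $k$ runs over the distinct parts of $\alpha$. This recursion yields the following vectors, which are all that we need.

| shapes $\lambda$ | vectors $(W_\alpha(\lambda))_\lambda$ |
|---|---|
| 1 | $W_1=(1)$ |
| 2, 11 | $W_2=W_{11}=(1,1)$ |
| 3, 21, 111 | $W_3=(1,1,1)$, $W_{21}=(2,5,2)$, $W_{111}=(1,2,1)$ |
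| 4, 31, 22, 211 | $W_4=(1,1,0,1)$, $W_{31}=(2,5,2,5)$, $W_{22}=(1,5,2,5)$, $W_{211}=(3,12,7,12)$, $W_{1111}=(1,3,2,3)$ |
| 5, 41, 32, 311, 221 | $W_5=(1,1,0,1,0)$, $W_{41}=(2,5,2,5,2)$, $W_{32}=(2,11,8,15,8)$, $W_{311}=(3,12,11,18,11)$, $W_{221}=(3,21,24,39,24)$, $W_{2111}=(4,22,26,36,26)$ |
| 51, 42, 411, 33, 321, 222 | $W_6=(1,0,1,0,0,0)$, $W_{51}=(5,2,5,0,2,0)$, $W_{42}=(12,9,16,2,12,2)$, $W_{411}=(12,11,18,3,15,3)$, $W_{33}=(6,7,11,2,11,2)$, $W_{321}=(45,66,100,22,120,22)$, $W_{3111}=(22,33,46,14,60,14)$, $W_{222}=(11,23,36,7,40,7)$, $W_{2211}=(54,103,147,43,194,43)$ |
| 52, 511, 43, 421, 331, 322 | $W_7=(0,1,0,0,0,0)$, $W_{61}=(2,5,0,2,0,0)$, $W_{52}=(10,17,2,13,2,2)$, $W_{511}=(11,18,3,15,3,3)$, $W_{43}=(16,24,8,30,8,8)$, $W_{421}=(73,107,33,141,46,46)$, $W_{4111}=(33,46,19,67,25,25)$, $W_{331}=(45,64,28,116,41,41)$, $W_{322}=(92,135,53,235,83,83)$, $W_{3211}=(255,352,179,689,291,291)$, $W_{2221}=(166,236,123,486,206,206)$ |

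To find $W_\alpha(R)$, we cut each sequence in the middle. Let $\tau^c$ be the complement of $\tau$ in $R$, rotated by a half-turn. Since $w$ is invariant under this rotation, we have $W_\alpha(R)=\sum_{k\ge0}Z_k$, where
$$Z_k=\sum_{\beta,\gamma}\ \sum_{\nu,\tau\subseteq R}W_\beta(\nu)\,w(\tau^c/\nu)\,W_\gamma(\tau).$$
For $k>0$, the outer sum is over ordered pairs of partitions with $\alpha=\beta\cup(k)\cup\gamma$ and $|\beta|,|\gamma|<ab/2$. For $k=0$, it is over ordered pairs with $\alpha=\beta\cup\gamma$ and $|\beta|=|\gamma|$.

For example, let $(a,b)=(5,3)$ and $\alpha=522222$. The pairs $(\beta,\gamma)$ are $(222,52)$, $(22,222)$ and their reversals. They give
$$Z_2=2\,(110,30,414,290,266,134)\cdot W_{52}=14016,$$
$$Z_5=2\,(8,62,16,43,26,2)\cdot W_{222}=6890.$$

For $\ell(\alpha)=\ell$, the Jacobi–Trudi identity shows that $J_\alpha$ is the coefficient of $h_{\alpha-(1^\ell)}$ in $s_{\mu-(1^\ell)}$. We read these coefficients from the expansion of $s_{222}$ in Section 3 and from $s_{(p,1^q)}=\sum_i(-1)^ih_{p+i}e_{q-i}$. Partitions with a part exceeding $a+b-1$ have $W_\alpha(R)=0$ and are omitted.

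For $(a,b)=(5,2)$ and $\mu=(3,3,3,1)$, we obtain the following values.

| $\alpha$ | $J_\alpha$ | $N_\alpha$ | nonzero $Z_k$ | $W_\alpha(R)$ |
|---|---|---|---|---|
| 3331 | 1 | 4 | $Z_3=102$ | 102 |
| 4321 | −2 | 24 | $Z_0=150,\ Z_2=82,\ Z_3=76,\ Z_4=132$ | 440 |
| 4411 | 1 | 6 | $Z_0=33,\ Z_4=18$ | 51 |
| 5221 | 1 | 12 | $Z_0=48,\ Z_5=42$ | 90 |
| 5311 | −1 | 12 | $Z_0=30,\ Z_5=32$ | 62 |

For $(a,b)=(4,3)$ and $\mu=(4,2^4)$, the values are as follows.

| $\alpha$ | $J_\alpha$ | $N_\alpha$ | nonzero $Z_k$ | $W_\alpha(R)$ |
|---|---|---|---|---|
| 42222 | 1 | 5 | $Z_0=1770,\ Z_4=467$ | 2237 |
| 43221 | −3 | 60 | $Z_0=5260,\ Z_2=1716,\ Z_3=2356,\ Z_4=4194$ | 13526 |
| 43311 | 1 | 30 | $Z_0=634,\ Z_3=1610,\ Z_4=1116$ | 3360 |
| 44211 | 2 | 30 | $Z_0=738,\ Z_2=258,\ Z_4=990$ | 1986 |
| 52221 | −1 | 20 | $Z_0=322,\ Z_2=504,\ Z_5=788$ | 1614 |
| 53211 | 2 | 60 | $Z_0=964,\ Z_2=236,\ Z_3=244,\ Z_5=944$ | 2388 |
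| 54111 | −2 | 20 | $Z_0=134,\ Z_4=24,\ Z_5=72$ | 230 |
| 62211 | 1 | 30 | $Z_0=86,\ Z_6=129$ | 215 |
| 63111 | −1 | 20 | $Z_0=28,\ Z_6=42$ | 70 |

The last table treats $(a,b)=(5,3)$ and $\mu=(5,2^5)$.

| $\alpha$ | $J_\alpha$ | $N_\alpha$ | nonzero $Z_k$ | $W_\alpha(R)$ |
|---|---|---|---|---|
| 522222 | 1 | 6 | $Z_2=14016,\ Z_5=6890$ | 20906 |
| 532221 | −4 | 120 | $Z_1=18132,\ Z_2=63120,\ Z_3=45486,\ Z_5=83198$ | 209936 |
| 533211 | 3 | 180 | $Z_1=9078,\ Z_2=15962,\ Z_3=66670,\ Z_5=66806$ | 158516 |
| 542211 | 3 | 180 | $Z_1=11362,\ Z_2=26310,\ Z_4=24976,\ Z_5=37228$ | 99876 |
| 543111 | −2 | 120 | $Z_1=2940,\ Z_3=9464,\ Z_4=9506,\ Z_5=12256$ | 34166 |
| 552111 | −2 | 60 | $Z_1=1200,\ Z_2=1402,\ Z_5=4426$ | 7028 |
| 622221 | −1 | 30 | $Z_2=5584,\ Z_6=7480$ | 13064 |
| 632211 | 3 | 180 | $Z_1=2594,\ Z_2=10962,\ Z_3=5802,\ Z_6=20184$ | 39542 |
| 633111 | −1 | 60 | $Z_1=1312,\ Z_3=2384,\ Z_6=3048$ | 6744 |
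| 642111 | −2 | 120 | $Z_1=1634,\ Z_2=1430,\ Z_4=1578,\ Z_6=3960$ | 8602 |
| 651111 | 2 | 30 | $Z_1=170,\ Z_5=98,\ Z_6=190$ | 458 |
| 722211 | 1 | 60 | $Z_1=246,\ Z_2=292,\ Z_7=1076$ | 1614 |
| 732111 | −2 | 120 | $Z_1=358,\ Z_2=94,\ Z_3=96,\ Z_7=1096$ | 1644 |
| 741111 | 1 | 30 | $Z_1=38,\ Z_4=8,\ Z_7=92$ | 138 |

Summing $J_\alpha W_\alpha(R)/N_\alpha$ in each table gives
$$\Lambda(3,3,3,1)=-\frac13,\qquad\Lambda(4,2^4)=-\frac{74}{15},\qquad\Lambda(5,2^5)=-\frac{124}{15}.$$
By Propositions 4.2 and 4.3, all three Schur coefficients are negative once $j+1>2160\cdot10^{25}$. This holds for $n\ge10^{29}$, which completes the proofs of Theorems 4.1 and 1.3. ∎

## 5. Open problems

Theorem 1.3 and the results of [9] together cover every $\mathbf m\times\mathbf n$ with $m\ge n\ge2$, except the following:

- the lattice $\mathbf8\times\mathbf4$;
- the squares with $4\le n\le12$;
- the cases $m-n\in\{1,2,3\}$ with $4\le n<10^{29}$.

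We expect that an exact evaluation of the coefficients in Theorem 4.1(3) would lower the last bound greatly.

**Problem 5.1.** Determine the finite list of Schur positive lattices $\mathbf m\times\mathbf n$ with $m\ge n\ge2$. Does it contain a lattice with $m\ge8$?

For three or more chains, Corollary 3.3 applies only when one factor is longer than the others combined.

**Problem 5.2.** For each fixed $r\ge3$, are only finitely many products of $r$ nontrivial chains Schur positive?
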